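# Splittings of toral CAT(0) groups with isolated flats, without the Rips machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves proved that a torsion-free toral CAT(0) group with isolated flats and infinite outer automorphism group splits over a finitely generated free abelian group. We give a short proof which does not use the Rips machine or any structure theorem for actions on $\mathbb R$-trees. In place of the machine we make two extremal choices of a band complex, and these force it to be a surface.

## 1 Introduction

Paulin [Pa] showed that a hyperbolic group with infinitely many outer automorphisms acts on an $\mathbb R$-tree with small arc stabilisers. The Rips machine, as developed by Bestvina and Feighn [BF], turns this action into a splitting. Swarup asked what survives for CAT(0) groups, and Groves gave the following partial answer [Gr, Theorem 5.9].

**Theorem 5.1** *Let $\Gamma$ be a torsion-free group with a proper cocompact isometric action on a CAT(0) space with isolated flats, such that maximal flats have free abelian stabilisers. If $\mathrm{Out}(\Gamma)$ is infinite, then $\Gamma$ splits nontrivially over a finitely generated free abelian group.*

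Groves projects the flats of an asymptotic cone onto lines, analyses the arc and tripod stabilisers of the resulting tree, and applies [BF, Theorem 9.5]. The shortest proof that we know of is that of Belegradek and Szczepański [BS]. Once $\Gamma$ is known to be relatively hyperbolic, they run Paulin's argument in a cusped hyperbolic space and then apply [BF]. Druţu and Sapir [DS] obtain more general results from actions on tree-graded spaces. All three proofs rely on the Rips machine. In the present setting all three also rely on the theorem of Hruska and Kleiner [HK] that the asymptotic cones are tree-graded.

Apart from textbook facts, our proof uses only the theorem of Hruska and Kleiner. It needs no cusped space, no projection of flats and no analysis of tripod stabilisers. The main saving is that the Rips machine, with its infinite processes and its classification of minimal components, is replaced by Lemmas 4.5 and 4.6. The first shows that in a band complex of least Betti number a transversal is covered at most twice on average. The second shows that in a suitable such complex almost no point is covered exactly once. Together they leave only a surface.

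Many of the ingredients are borrowed.

- The limiting action is that of Bestvina [Be], Paulin [Pa] and Kapovich–Leeb [KL]. The counting of commutators in Lemma 3.4 is Paulin's, in the form used in [Gr].
- Lemma 2.3 is a version of [Gr, Corollary 2.17], which we reprove. The limiting arguments with flat strips are of a standard kind; compare [Ba] and [HK].
- Proposition 3.6 uses Dunwoody's tracks [Du]. It is close in spirit to Guirardel's transverse coverings [Gu] and to [DS].
- Band complexes are due to Rips; see [BF]. Narrowing the bands to make the leaves finite, and then counting by measure, comes from Gaboriau–Levitt–Paulin [GLP]. Lemma 4.5 stands in for Gaboriau's theorem on independent generators [Ga].
- The move in Lemma 4.6 is the inverse of a Stallings fold [St], and is akin to the collapsing move of the Rips machine.

What appears to be new is the use of extremal choices in place of iterating such moves.

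The paper is organised as follows. Section 2 contains definitions and two lemmas on parallel lines. In Section 3 we construct an action on an asymptotic cone and give a criterion for splitting, which applies whenever the orbit runs through a flat. Otherwise the orbit spans an $\mathbb R$-tree, which we treat in Section 4. The theorem is deduced in Section 5.

## 2 CAT(0) spaces with isolated flats and groups acting on them

### 2.1 Definitions and standard facts

A *flat* is an isometrically embedded Euclidean space of dimension at least $2$. Throughout, $\Gamma$ is a torsion-free group acting properly and cocompactly by isometries on a CAT(0) space $X$.

**Definition 2.1** The space $X$ has *isolated flats* if there are a $\Gamma$-invariant family $\mathcal F$ of flats, a constant $B$ and a function $\phi$ such that:

1. every flat lies in the $B$-neighbourhood of a member of $\mathcal F$;
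2. the $k$-neighbourhoods of two distinct members of $\mathcal F$ meet in a set of diameter less than $\phi(k)$.

The action is *toral* if the stabiliser of every maximal flat is free abelian.

This is the formulation (IF2) of [HK]; asking that $\mathcal F$ be invariant is no restriction [Hr]. We refer to condition (2) as *isolation*. From now on $X$ has isolated flats and the action is toral.

Each $E\in\mathcal F$ is maximal. Indeed, a larger flat would lie near a member of $\mathcal F$, which by isolation would be $E$, and dimension forbids this. So $\mathrm{Stab}(E)$ is abelian.

We use the following facts from [BH, I.8, II.2, II.6, II.7].

- The space $X$ is proper. The group $\Gamma$ is finitely presented, and its abelian subgroups are finitely generated.
- The distance between two linearly parametrised geodesics is convex, as is the distance to a convex set. Parallel lines bound a flat strip.
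- A nontrivial element of $\Gamma$ has an axis in each nonempty closed convex set which it preserves, and its axes are parallel.

Two convex sets *overlap* if they share a nondegenerate segment. In a CAT(0) space, two sides of a geodesic triangle meet in a segment, which we call a *leg*. The three legs are attached to a *core*, which is either a point or a *simple* triangle, meaning one whose sides form an embedded loop.

A *splitting* always means a nontrivial one. By Bass–Serre theory, a finitely generated group acting on a simplicial tree without inversions and without a global fixed point splits over an edge stabiliser.

### 2.2 Strips and centralisers

**Lemma 2.2** *There is $R>0$ such that any line in $X$ which has a parallel at distance at least $R$ lies in the $R$-neighbourhood of a member of $\mathcal F$.*

*Proof.* Let $\rho=\phi(B+1)+1$. If $R$ is large enough, then in every flat disc of diameter $R$ the concentric disc of radius $\rho$ lies within $B+1$ of a member of $\mathcal F$. Otherwise cocompactness and the Arzelà–Ascoli theorem would produce a flat plane violating Definition 2.1(1). Take such an $R$ with $R\ge 2B+2$.

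The given line bounds a flat strip of width $R$. Consider the discs of diameter $R$ centred on the middle line of this strip. By isolation, discs whose centres are at most $1$ apart give the same member $E$ of $\mathcal F$. So the whole middle line lies within $B+1$ of $E$. ∎

**Lemma 2.3** *If $a\in\Gamma$ is nontrivial, then its centraliser $C(a)$ is abelian and contains every $g$ such that $gag^{-1}\in C(a)$.*

*Proof.* Let $\ell$ be an axis of $a$. The elements taking $\ell$ to a parallel line form a subgroup $P\supseteq C(a)$. Suppose that $b=gag^{-1}\in C(a)$, and note that $g\ell$ is an axis of $b$.

Assume first that $\ell$ lies at bounded distance from some $E\in\mathcal F$. Isolation gives $P\subseteq\mathrm{Stab}(E)$, so $C(a)=\mathrm{Stab}(E)$ is abelian. Then $b$ has an axis in $E$, so $g\ell$ lies at bounded distance from both $E$ and $gE$. Hence $g\in\mathrm{Stab}(E)=C(a)$.

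Otherwise, by Lemma 2.2, every parallel of $\ell$ lies within $R$ of $\ell$. By properness $\langle a\rangle$ has finite index in $P$. Being torsion-free, $P$ is cyclic, and so $P=C(a)$. Now $a$ and $b$ have a common nontrivial power, so $g\ell$ is parallel to $\ell$ and $g\in P$. ∎

In particular, each nontrivial element lies in a unique maximal abelian subgroup, and this subgroup is its own normaliser.

## 3 The action on the asymptotic cone

Until Section 5 we assume that $\Gamma$ is nonabelian and that $\mathrm{Out}(\Gamma)$ is infinite.

### 3.1 Construction of the action

Choose a finite symmetric generating set $S$, with $1\notin S$, so large that filling in all triangles of the Cayley graph gives a simply connected simplicial complex $K$. The action of $\Gamma$ on $K$ is free and cocompact.

Let $\alpha_n$ be automorphisms in distinct outer classes, and put
$$\mu_n=\inf_{y\in X}\ \max_{s\in S}\ d(y,\alpha_n(s)y).$$
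Choose $x_n\in X$ realising this infimum to within $1$. After composing $\alpha_n$ with inner automorphisms, we may assume that the $x_n$ lie in a compact set. Properness then gives $\mu_n\to\infty$.

Fix a non-principal ultrafilter $\omega$. In this section, limits, the symbol $o(\cdot)$ and the phrase "almost all $n$" refer to $\omega$. The ultralimit $X_\omega$ of the pointed spaces $(X,d/\mu_n,x_n)$ is a CAT(0) space with basepoint $x=(x_n)$. The group $\Gamma$ acts on it by $g(y_n)=(\alpha_n(g)y_n)$, and by the choice of $\mu_n$,
$$\max_{s\in S}d(x,sx)=1\le\max_{s\in S}d(y,sy)\qquad\text{for all }y\in X_\omega. \tag{1}$$
For an edge $e=\{g,h\}$ of $K$ we write $[e]$ for the segment $[gx,hx]$.

A *limit flat* is a nonempty ultralimit of members of $\mathcal F$. The following is the one substantial result that we quote.

**Theorem 3.1** (Hruska–Kleiner [HK, Theorem 1.2.1 and Section 3.3]) *Two distinct limit flats have at most one common point, and every simple triangle in $X_\omega$ lies in a limit flat.*

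### 3.2 Stabilisers

Suppose that segments $\sigma_n\subset X$ converge to a nondegenerate segment $J\subset X_\omega$, and that points $p_n\in\sigma_n$ converge to an interior point of $J$. Write $\sigma_n[p_n,r]$ for the part of $\sigma_n$ within $r$ of $p_n$. A nonnegative convex function on $\sigma_n$ which is $o(\mu_n)$ at both ends has slope $o(1)$ near $p_n$. Hence:

$(*)$ If the ends of $\sigma_n$ are at distance $o(\mu_n)$ from a convex set $C_n$, then for each fixed $r$ the function $d(\cdot,C_n)$ varies by $o(1)$ on $\sigma_n[p_n,r]$.

**Lemma 3.2** *Suppose that segments $\sigma_n'$ also converge to $J$, and that $d(p_n,\sigma_n')>R$ for almost all $n$. Then for each $r$, and almost all $n$, the segment $\sigma_n[p_n,r]$ lies within $R+1$ of a member of $\mathcal F$.*

*Proof.* Slide the ends of $\sigma_n$ along geodesics towards those of $\sigma_n'$, stopping at a segment $\tau_n$ with $d(p_n,\tau_n)=R$. Translate by elements of $\Gamma$ so that the $p_n$ lie in a compact set, and take limits in $X$ itself. By $(*)$, the segments $\sigma_n$ and $\tau_n$ converge to parallel lines at distance $R$. Now apply Lemma 2.2. ∎

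**Lemma 3.3** *The stabiliser of a limit flat is abelian.*

*Proof.* Let $g$ preserve $\lim E_n$, and put $E_n'=\alpha_n(g)E_n$. It suffices to show that $E_n'=E_n$ for almost all $n$, since $\mathrm{Stab}(E_n)$ is abelian and $\alpha_n$ is injective. Choose segments $\sigma_n\subset E_n$ and $\sigma_n'\subset E_n'$ with the same nondegenerate limit, and fix $r>\phi(R+3)$.

If the midpoint of $\sigma_n'$ is within $R+2$ of $E_n$ for almost all $n$, then $(*)$ and isolation give $E_n'=E_n$.

Otherwise, slide $\sigma_n$ towards $\sigma_n'$, stopping at a segment $\tau_n$ whose midpoint $p_n$ is at distance exactly $R+2$ from $E_n$. By $(*)$, the segment $\tau_n[p_n,r]$ lies within $R+3$ of $E_n$. By Lemma 3.2, applied to $\tau_n$ and $\sigma_n$, it also lies within $R+1$ of a member of $\mathcal F$. By isolation that member is $E_n$, which contradicts the choice of $p_n$. ∎

**Lemma 3.4** *If a nondegenerate segment $J\subset X_\omega$ overlaps no limit flat, then its pointwise stabiliser $\mathrm{Fix}(J)$ is abelian.*

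*Proof.* Let $\sigma_n\to J$ be parametrised by arc length, and let $r=\phi(R+1)+1$. For almost all $n$, the second fifth of $\sigma_n$ contains a point $p_n=\sigma_n(t_1)$ such that $\sigma_n[p_n,r]$ does not lie within $R+1$ of any member of $\mathcal F$. If not, isolation would put this whole fifth near a single member, and $J$ would overlap a limit flat. Likewise there is such a point $\sigma_n(t_2)$ in the fourth fifth.

Let $g\in\mathrm{Fix}(J)$, and apply Lemma 3.2 with $\sigma_n'=\alpha_n(g)^{-1}\sigma_n$. For almost all $n$ and $i=1,2$, the point $\alpha_n(g)\sigma_n(t_i)$ is within $R$ of some $\sigma_n(t_i+\theta_i)$. Here $\theta_i=o(\mu_n)$ and $|\theta_1-\theta_2|\le 2R$. By convexity,
$$d\big(\alpha_n(g)\sigma_n(t),\ \sigma_n(t+\theta_1)\big)\le 3R\qquad\text{for }t_1\le t\le t_2 .$$
Translations of a line commute. So for $g,h\in\mathrm{Fix}(J)$ and almost all $n$, the element $\alpha_n([g,h])$ moves the midpoint of $\sigma_n$ by at most $12R$.

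Since the action is proper and cocompact, there is $N$ such that no point of $X$ is moved at most $12R$ by more than $N$ elements of $\Gamma$. Hence two of the commutators $[g^i,h]$ with $1\le i\le N+1$ coincide, and $h$ commutes with some $g^k$, $k\ge1$. If $g\neq1$, then $g$ and $h$ lie in the abelian group $C(g^k)$. ∎

### 3.3 Splitting along pieces

**Definition 3.5** Let $Z\subseteq X_\omega$ be a $\Gamma$-invariant convex set containing $x$. A *system of pieces* in $Z$ is a $\Gamma$-invariant family of closed convex subsets of $Z$ such that no two of them overlap, each has abelian stabiliser, and every simple triangle of $Z$ lies in one of them.

By Theorem 3.1 and Lemma 3.3, the limit flats form a system of pieces in $X_\omega$.

**Proposition 3.6** *If some segment $[e]$ overlaps a member of a system of pieces, then $\Gamma$ splits over an abelian subgroup.*

*Proof.* Each $2$-simplex of $K$ determines a geodesic triangle $\Delta$ in $Z$. A piece $Y$ which overlaps a side of $\Delta$ is of one of two kinds.

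- (a) It overlaps exactly two sides, in the same subsegment of their common leg.
- (b) It contains the core and overlaps all three sides. The two sides leaving any vertex then enter $Y$ at the same point.

Moreover, at most one piece is of kind (b). To see this, suppose first that the core is a simple triangle. The piece containing it is of kind (b). Any other piece overlaps no side of the core, so by convexity it meets only one leg and is of kind (a). Suppose next that the core is a point. Then $Y\cap\Delta$ is a subtree of a tripod. It either lies in one leg or contains initial segments of two legs, and only one piece can do the latter.

There are finitely many orbits of simplices. So we may choose $\epsilon>0$ such that some overlap $[e]\cap Y$ has length at least $\epsilon$, and so do all overlaps of kind (b).

For each overlap $[e]\cap Y=[q,q']$ of length at least $\epsilon$, put two marks in the interior of the edge $e$, labelled $(Y,q)$ and $(Y,q')$. Do this equivariantly, placing the pairs of marks in the order in which the overlaps occur along $[e]$. Each edge receives finitely many marks. Call the side of a mark which faces its partner the *inner* side.

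By (a) and (b), a label which occurs on the boundary of a $2$-simplex occurs on exactly two of its edges. Equal labels can be joined by disjoint arcs, nested around the three corners, and these arcs respect inner sides. Draw them equivariantly. The marks and arcs form a family of disjoint two-sided tracks in $K$, each with a single label.

Since $K$ is simply connected, the graph dual to the tracks is a tree. The group $\Gamma$ acts on it without inversions. Each edge stabiliser preserves a piece and so is abelian. It remains to show that no vertex is fixed.

Let $o$ be the vertex of the tree corresponding to the region which contains $1\in K$. The marks on an edge of $K$ have distinct labels, so the edge $\{1,s\}$ maps to the geodesic $[o,so]$. As some edge is marked, $\Gamma$ does not fix $o$. Suppose that $\Gamma$ fixes a vertex, and let $u$ be the fixed vertex nearest to $o$. Let $\tau$ be the last edge of $[o,u]$, and let $(Y,q)$ be its label. For each $s\in S$ there are two possibilities:

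- $s\tau=\tau$, in which case $sY=Y$ and $sq=q$;
- the edge from $1$ to $s$ meets $\tau$ and $s\tau$ at consecutive marks.

The second occurs for some $s$, by the choice of $u$.

If $u$ is on the inner side of $\tau$, then in the second case the two marks are partners, so again $sY=Y$. Thus $\Gamma$ preserves $Y$, although $\Gamma$ is nonabelian.

If $u$ is on the outer side, then in the second case $[x,sx]$ leaves $Y$ at $q$ and then passes through $sq$. So $q\ne x$ and
$$d(q,sq)=d(x,sx)-2d(x,q)<1 .$$
Thus every $s\in S$ moves $q$ by less than $1$, contrary to (1). ∎

## 4 The $\mathbb R$-tree $T$

### 4.1 The tree and its loose arcs

In this subsection we assume that no segment $[e]$ overlaps a limit flat. Let $T$ be the union of the segments $[e]$.

**Lemma 4.1** *The set $T$ is convex and is an $\mathbb R$-tree. Each arc in $T$ is covered by finitely many segments $[e]$. The group $\Gamma$ fixes no point of $T$, and nondegenerate arcs have abelian pointwise stabilisers.*

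*Proof.* Call a segment *good* if finitely many of the $[e]$ cover it. A good segment overlaps no limit flat, so by Theorem 3.1 any triangle with a good side is a tripod. Hence if $[p,q]$ and $[q,r]$ are good, so is $[p,r]$. Since $K$ is connected, all segments between points of $T$ are good. This proves the first two assertions. The last follows from (1) and Lemma 3.4. ∎

Call a nondegenerate arc $J$ in a tree with a group action *loose* if, for every $\epsilon>0$, some nontrivial element moves each point of $J$ by less than $\epsilon$.

**Proposition 4.2** *If $T$ contains a loose arc, then $\Gamma$ splits over an abelian subgroup.*

*Proof.* Let $J$ be loose, let $\epsilon=|J|/20$, and let $U(J)$ be the set of elements which move each point of $J$ by at most $\epsilon$. On the points of $J$ further than $\epsilon$ from its ends, each element of $U(J)$ acts as a translation along $J$.

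For $g,h\in U(J)$, it follows that $c=[g,h]$, $gcg^{-1}$ and $hch^{-1}$ all fix the middle third of $J$. So they commute. If $c\neq1$, then Lemma 2.3 puts $g$ and $h$ in the abelian group $C(c)$, which is absurd. Hence $U(J)$ lies in a maximal abelian subgroup $A(J)$, which is unique because $U(J)\neq\{1\}$.

If $J'$ is a nondegenerate subarc of $J$, then $J'$ is loose and $U(J')\cap U(J)\neq\{1\}$, so $A(J')=A(J)$. Thus $A(J)$ is constant on each class of the equivalence relation on loose arcs generated by overlapping. Define a *piece* to be the closure in $T$ of the union of a class.

Pieces are subtrees. An arc in the interior of a segment of a piece is covered by finitely many arcs of the class, so pieces from distinct classes do not overlap. The stabiliser of a piece therefore normalises the corresponding group $A(J)$, and so is abelian by Lemma 2.3. We have a system of pieces in $T$. Some $[e]$ overlaps a loose arc, so Proposition 3.6 applies. ∎

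### 4.2 Actions without loose arcs

The remainder of this section proves the following statement, which is independent of what precedes it.

**Theorem 4.3** *Let $G$ be a finitely presented torsion-free group acting isometrically on an $\mathbb R$-tree $T$, with no global fixed point and no loose arc. Then $G$ splits over a trivial or infinite cyclic subgroup.*

**Definition 4.4** Let $\Theta$ be a connected graph on which $G$ acts freely, without inversions and with finite quotient. Suppose that each vertex and edge $c$ is equivariantly labelled by a compact arc $I_c\subset T$, possibly a point, with $I_e\subseteq I_v$ whenever $v$ is an end of $e$. An edge loop is *level* if its labels have a common point, called a *level* of the loop. We call $\Theta$ a *resolution* if the level loops normally generate $\pi_1\Theta$.

Let $\Theta^+$ be the subgraph of cells with nondegenerate labels. The *complexity* of $\Theta$ is the first Betti number of $\Theta^+/G$. For $p\in I_v$, the *weight* $w(v,p)$ is the number of edge-ends at $v$ whose labels contain $p$.

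Resolutions exist. Take a complex $K$ for $G$ as in Section 3.1, and a point $x\in T$. Cut each $2$-simplex into four using the midpoints of its edges, and let $\Theta$ be the resulting $1$-skeleton. Label a vertex $g$ of $K$, and the half-edges at $g$, by $\{gx\}$. Label the midpoint of $e$ by $[e]$, and the new edge joining the midpoints of $e$ and $e'$ by the leg $[e]\cap[e']$. The boundary of each small triangle is level.

For a point $y\in\Theta$, we write $I_y$ for the label of the open cell containing $y$.

**Lemma 4.5** *In a resolution of least complexity,*
$$\sum_{v}\ \int_{\{p\in I_v\,:\ w(v,p)>0\}}\big(w(v,p)-2\big)\,dp\ \le\ 0,$$
*where $v$ runs over representatives of the orbits of vertices.*

*Proof.* Let $t>0$ be smaller than the length of every nondegenerate label, and set
$$N=\{(y,J)\ :\ y\in\Theta^+,\ J\subseteq I_y\text{ an arc of length }t\}.$$
This space consists of a vertical segment over each vertex of $\Theta^+$ and a rectangle over each edge. The projection $N\to\Theta^+$ is an equivariant homotopy equivalence. A *leaf* is a component of a subset of $N$ on which $J$ is constant. It projects isomorphically to a subgraph of $\Theta^+$.

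*Leaves are finite.* Otherwise there are an arc $J$, a vertex $v$ and distinct elements $g_k$ with $g_kJ\subseteq I_v$. After passing to a subsequence, the maps $g_k|_J$ converge uniformly. The elements $g_k^{-1}g_{k+1}$ then show that $J$ is loose. As $G$ is torsion-free, it follows also that leaves have trivial stabilisers.

Choose finitely many orbits of leaves, called *special*, which contain the ends of the vertical segments and the horizontal sides of the rectangles, and which cut the vertical segments into parts of length less than $t$. They cut each rectangle into finitely many smaller ones. So each component of their complement is the product of a leaf and an open interval. Collapsing every leaf to a point therefore gives a graph $\Lambda$ with a free cocompact $G$-action, whose vertices are the special leaves. Since leaves are connected, $N/G\to\Lambda/G$ is $\pi_1$-surjective on each component.

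*Leaves are trees.* A cycle in a leaf is essential in $\Theta^+$, hence in $N/G$, but dies in $\Lambda/G$. A proper quotient of a finitely generated free group, if free, has smaller rank. So such a cycle would give $b_1(\Lambda/G)<b_1(\Theta^+/G)$. To rule this out it suffices to find a resolution $\Theta'$ with $(\Theta')^+=\Lambda$.

Label each vertex of $\Lambda$ by its arc $J$. Label each edge by the intersection of the labels of its ends, which is a nondegenerate arc by the choice of special leaves. Now add to $N$ the cells of $\Theta\smallsetminus\Theta^+$, with their old labels. An edge labelled $\{p\}$ which ended at $v\in\Theta^+$ is attached, equivariantly, at a point $(v,J)$ of a special leaf with $p\in J$. Such a point exists because the special arcs cover $I_v$. Call the resulting space $\overline N$, and let $\Theta'$ be the graph obtained from it by collapsing the leaves of $N$.

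The map $\overline N\to\Theta$ is a homotopy equivalence, and $\overline N\to\Theta'$ is $\pi_1$-surjective. For $p\in I_c$ with $c$ in $\Theta^+$, the arcs $J\subseteq I_c$ of length $t$ which contain $p$ form a nonempty connected set. Hence a loop in $\Theta$ at level $p$ lifts, up to reparametrisation, to a loop in $\overline N$ all of whose arcs contain $p$. The image of this lift in $\Theta'$ tightens to an edge loop at level $p$. So $\Theta'$ is a resolution, and leaves are trees.

Finally, let $w_t(v,J)$ be the valence of $(v,J)$ in its leaf. In a finite tree with at least one edge, the numbers $(\text{valence}-2)$ have sum $-2$. Integrating over the product components, one from each orbit, gives
$$\sum_v\int_{\{w_t>0\}}(w_t-2)\le 0 ,$$
where $J$ is parametrised by its midpoint. As $t\to0$ we have $w_t\to w$ boundedly and almost everywhere. The lemma follows. ∎

Let $\Theta$ be a resolution. Since $G$ is finitely presented, $\pi_1\Theta$ is normally generated by the translates of finitely many level loops. We call such loops, each with a chosen level, a set of *relators*.

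**Lemma 4.6** *There is a resolution of least complexity in which each $I_v$ contains only finitely many points of weight $1$.*

*Proof.* Start with a resolution of least complexity and a set of relators, of total length $m$ say. Among all resolutions of least complexity with a set of relators of total length $m$, choose one in which the relators cross as many orbits of edges as possible. This number is at most $m$, so a maximum exists.

A *mark* of a cell is the level of a translate of a relator passing through that cell. Each cell has finitely many marks. Equivariantly shrink each edge label $I_e$ to the smallest arc containing the marks of $e$, or to a point if there are none. The relators remain level and the complexity does not increase. Now the ends of every nondegenerate edge label are marks.

Suppose that $w(v,p)=1$, where $p$ is neither a mark of $v$ nor an end of the label of an edge at $v$. Let $e$ be the edge whose end at $v$ contributes this weight. Then $p$ cuts both $I_v$ and $I_e$ into two nondegenerate closed halves.

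Replace $v$ by vertices $v',v''$, and replace $e$ by edges $e',e''$ ending at $v',v''$ respectively, labelled by these halves. The far ends of $e'$ and $e''$ both take the place of the far end of $e$. Every other edge-end at $v$ has a label missing $p$, and we attach it to whichever of $v',v''$ has a label containing it. Do all this equivariantly.

The old quotient graph is recovered from the new one by folding $e'$ and $e''$ from their common far end. As $v'\ne v''$, this fold is a homotopy equivalence, both on the whole graph and on its nondegenerate part. Since $p$ is not a mark, each relator lifts to a level loop of the same length. So we again have a resolution of least complexity, with relators of total length $m$.

However, $e$ has marks on both sides of $p$, so both $e'$ and $e''$ are crossed by translates of relators. The relators now cross one more orbit of edges, a contradiction. ∎

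*Proof of Theorem 4.3.* Take a resolution as in Lemma 4.6, and a set of relators. The weight is a step function on each $I_v$, and $w-2\ge0$ almost everywhere on $\{w>0\}$. By Lemma 4.5, the weight is $0$ or $2$ at all but finitely many points of each $I_v$.

Form the band complex $\{(y,p): y\in\Theta,\ p\in I_y\}$, which is homotopy equivalent to $\Theta$. Attach a disc along each translate of each relator, at its level. The result is a simply connected polyhedron $W$ on which $G$ acts freely and cocompactly. The coordinate $p$ extends to an equivariant map $f\colon W\to T$ which is constant on each disc.

Let $L\subseteq W$ be the union of the discs, the ends of the vertical segments, and the horizontal sides of the rectangles, including the degenerate rectangles. Then $f$ is constant on each component of $L$. At a point of a vertical segment outside $L$, the weight is locally constant and so equals $0$ or $2$. Hence each component of $W\smallsetminus L$ is an open interval or a surface.

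Let $V$ be an invariant regular neighbourhood of $L$, and let $M$ be the closure of its complement. Then $M/G$ is a finite union of arcs and compact surfaces, and $M\cap V=\partial M$ is bicollared in $W$. Since $W$ is simply connected, the graph dual to $\partial M$ is a tree. It is bipartite, with the components of $M$ and of $V$ as vertices. Each component of $\partial M$ covers a point or a circle in $W/G$, so the edge stabilisers are trivial or infinite cyclic. If $G$ fixes no vertex, we are done.

The group $G$ preserves no component of $V$, for it would then fix a point of $T$. Suppose that it preserves a component $M_0$ of $M$. As $G$ is infinite, $M_0$ is a surface. Its compact boundary components have trivial stabilisers. Capping them with discs gives a surface $\Sigma$ on which $G$ acts freely and cocompactly.

Each component of $\partial M_0$ separates $W$ and lies in a contractible subset of $\Sigma$, namely a line or a capping disc. So the inclusion $M_0\to\Sigma$ extends to a map $W\to\Sigma$. This inclusion is $\pi_1$-surjective and $W$ is simply connected, so $\Sigma$ is simply connected.

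Thus $G$ is the fundamental group of the compact surface $\Sigma/G$, and is infinite. If this surface has boundary, then $G$ is free. Otherwise the surface contains a two-sided nonseparating simple closed curve. In either case $G$ is an HNN extension over a trivial or infinite cyclic group. ∎

## 5 The main theorem and concluding remarks

**Theorem 5.1** *Let $\Gamma$ be a torsion-free group with a proper cocompact isometric action on a CAT(0) space with isolated flats, such that maximal flats have free abelian stabilisers. If $\mathrm{Out}(\Gamma)$ is infinite, then $\Gamma$ splits nontrivially over a finitely generated free abelian group.*

*Proof.* Abelian subgroups of $\Gamma$ are finitely generated and torsion-free, so it is enough to find a splitting over an abelian subgroup. If $\Gamma$ is abelian, then $\Gamma\cong\mathbb Z^k$ with $k\ge1$, and this is an HNN extension over $\mathbb Z^{k-1}$.

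Otherwise, form the action of Section 3.1. If some segment $[e]$ overlaps a limit flat, apply Proposition 3.6 to the system of limit flats. If not, Lemma 4.1 provides the tree $T$. Apply Proposition 4.2 if $T$ has a loose arc, and Theorem 4.3 if it has none. ∎

The argument is confined to producing one splitting. It does not give the results of [Gr] on $\Gamma$-limit groups, the greater generality of [BS] and [DS], or the description of the tree which the Rips machine provides. We are free to shrink labels in Lemma 4.6 precisely because we never need to recover $T$ from the resolution.
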